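\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pb}{{\bar p}}
\newcommand{\qb}{{\bar q}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Multi-bubble stability for the critical Lane--Emden system]{Sharp multi-bubble stability for the\\ critical Lane--Emden system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish a sharp quantitative form of Struwe's decomposition for the system
$$ -\Delta U = V^p,\quad -\Delta V = U^q \quad \text{in } \R^N , $$
in every dimension $N\geq 3$, at every point of the critical hyperbola and for any number of bubbles. A non-negative approximate solution with bounded energy is close to a sum of ground states, and we find the optimal rate in terms of the residual. For $1\neq p\leq q$ and at least two bubbles, the rate is linear if and only if $q<p^2-2$. As an application, the nonlinear power iteration for the associated Sobolev inequality converges to an optimizer from every non-negative, non-zero initial function.
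\end{abstract}

\maketitle

\section{Introduction}

This paper is about approximate solutions of the critical Lane--Emden system
\begin{equation}\label{eq:LE}
\begin{cases}
-\Delta U = V^p &\text{in } \R^N,\\
-\Delta V = U^q &\text{in } \R^N.
\end{cases}
\end{equation}
Here $N\geq 3$, and the exponents $p,q>0$ are related by
\begin{equation}\label{eq:hyp}
\frac1{p+1}+\frac1{q+1}=\frac{N-2}{N}.
\end{equation}
By symmetry we assume $p\leq q$ throughout. We write $\|\cdot\|_s$ for the norm in $L^s(\R^N)$ and set
$$
a=\frac N{q+1},\qquad b=\frac N{p+1},\qquad \pb=\frac{p+1}p,\qquad \qb=\frac{q+1}q .
$$

The positive solutions of \eqref{eq:LE} are well understood, although in general they are not explicit. Lions \cite{Li} obtained a radial ground state $(U,V)\in\dot W^{2,\pb}(\R^N)\times\dot W^{2,\qb}(\R^N)$ from an optimizer of the second order Sobolev inequality; see also Lieb \cite{Lieb}. It generates the family of {\em bubbles}
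$$
U_z(x)=\mu^{-a}\,U\Big(\frac{x-\xi}\mu\Big),\qquad V_z(x)=\mu^{-b}\,V\Big(\frac{x-\xi}\mu\Big),\qquad z=(\mu,\xi)\in(0,\infty)\times\R^N,
$$
all of which have the same energy $E:=\int U^{q+1}=\int V^{p+1}$. By the work of Wang \cite{Wa}, Hulshof and Van der Vorst \cite{HuvdV} and Hang \cite{Ha}, there are no other positive solutions of finite energy. A recent preprint of Guo, Hu, Peng and Yuan \cite{GHPY} removes the energy assumption. Frank, Kim and Pistoia \cite{FKP} proved that the bubbles are non-degenerate, with a view to blow-up analysis.

\medskip

In blow-up analysis, and in the study of flows and iterations, one meets pairs which solve \eqref{eq:LE} only up to a small residual
$$
\Gamma(u,v):=\|\Delta u+v^p\|_{\pb}+\|\Delta v+u^q\|_{\qb}.
$$
Such a pair need not be close to one bubble, since a sum of distant bubbles also has small residual. The problem is to estimate, in terms of $\Gamma$, the distance to such sums and the interaction of the bubbles involved.

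For the scalar equation $-\Delta u=u^{(N+2)/(N-2)}$ in $\dot H^1(\R^N)$, the qualitative statement is Struwe's theorem \cite{St}. A linear estimate was proved by Ciraolo, Figalli and Maggi \cite{CFM} for one bubble. Figalli and Glaudo \cite{FG} showed that for several bubbles it holds if $N\leq5$ and fails if $N\geq 6$. The optimal rates for $N\geq 6$ were found by Deng, Sun and Wei \cite{DSW}. Chen, Kim and Wei \cite{CKW} obtained the optimal rates in all the spaces $\dot H^s$; see also Aryan \cite{Ar}. In these works the problem is conformally invariant, the bubbles are explicit and the energy space is a Hilbert space. Outside Hilbert spaces, estimates near a single bubble are due to Liu and Zhang \cite{LZ} for the $p$-Laplacian and to Chen, Lu and Tang \cite{CLT} for the diagonal Hardy--Littlewood--Sobolev inequality. For $p\neq q$ the closest work known to us is that of Lu \cite{Lu}, who controls radial functions near concentric profiles in order to analyze an iteration; we return to it below.

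Here we solve the problem on the whole hyperbola \eqref{eq:hyp}. Let $L(t)=\log(e+1/t)$. For $p\neq1$ define $\zeta(0)=0$ and
\begin{equation}\label{eq:zeta}
\zeta(t)=
\begin{cases}
t & \text{if } q<p^2-2,\\
t\,L(t)^{\frac p{p+1}} & \text{if } q=p^2-2,\\
t^{\frac{p(p+1)}{p+q+2}} & \text{if } p^2-2<q<p^2+p-1,\\
\big(t/L(t)\big)^{\frac p{p+1}} & \text{if } q=p^2+p-1,\\
t^{\frac p{p+1}} & \text{if } q>p^2+p-1.
\end{cases}
\end{equation}
For $p=1$, let $\zeta(t)$ be $t$, $t\,L(t)^{2/3}$ or $t^{q/2}$ according as $q>2$, $q=2$ or $q<2$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $N\geq3$, let $0<p\leq q$ satisfy \eqref{eq:hyp} and let $\nu\geq1$ be an integer. There is a constant $C=C(N,p,\nu)$ with the following property. If $(u,v)\in\dot W^{2,\pb}(\R^N)\times\dot W^{2,\qb}(\R^N)$ satisfies
\begin{equation}\label{eq:energy}
u,v\geq0,\qquad \big(\nu-\tfrac12\big)E\leq\int_{\R^N}u^{q+1}\leq\big(\nu+\tfrac12\big)E,\qquad \Gamma(u,v)\leq1,
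\end{equation}
then there are $z_1,\dots,z_\nu$ such that
\begin{equation}\label{eq:main}
\Big\|\Delta\Big(u-\sum_{i=1}^\nu U_{z_i}\Big)\Big\|_{\pb}+\Big\|\Delta\Big(v-\sum_{i=1}^\nu V_{z_i}\Big)\Big\|_{\qb}\leq C\,\zeta\big(\Gamma(u,v)\big)
\end{equation}
and
\begin{equation}\label{eq:main2}
\int_{\R^N}\bigg(\Big(\sum_{i=1}^\nu V_{z_i}\Big)^{p+1}-\sum_{i=1}^\nu V_{z_i}^{p+1}\bigg)\leq C\,\Gamma(u,v).
\end{equation}
\end{theorem}

None of these rates can be improved. Let $\dist_\nu(u,v)$ be the infimum of the left side of \eqref{eq:main} over all $z_1,\dots,z_\nu$.

\begin{theorem}\label{thm:sharp}
Let $N,p,q$ be as in Theorem \ref{thm:main} and let $\nu\geq2$. There are $c>0$ and pairs $(u_n,v_n)$ satisfying \eqref{eq:energy} such that $0<\Gamma(u_n,v_n)\to0$ and
$$
\dist_\nu(u_n,v_n)\geq c\,\zeta\big(\Gamma(u_n,v_n)\big).
$$
\end{theorem}

For $p=q$ the condition $q<p^2-2$ means $N\leq5$. Away from the diagonal, linear stability fails on part of the hyperbola in every dimension; for $N=3$ it fails exactly when $p\leq(3+\sqrt{13})/2$. The second transition, $q=p^2+p-1$, occurs at $p=\frac N{N-2}$ and has no scalar analogue. The rate jumps at $p=1$, where the system is a conformally invariant biharmonic equation.

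The proof only uses a weaker norm of the residual; see Proposition \ref{prop:main}. Taking $p=q$ and $u=v$ there, and using the embeddings $\dot W^{2,\pb}\subset\dot H^1\subset L^{p+1}$, one recovers the estimates of \cite{FG,DSW} for non-negative functions when $N\neq6$. For $N=6$ we measure the distance in a stronger norm than \cite{DSW}, and the power of the logarithm is $\frac23$ instead of $\frac12$. The proof also applies to Riesz potentials of other orders, as explained in Section \ref{sec:riesz}.

The main point is \eqref{eq:main2}. If $p<1$, the error made by adding bubbles is so large that its square can exceed their interaction, and the map $v\mapsto v^p$ is not Lipschitz between the relevant spaces. We therefore add the bubbles in the second component only, and solve the first equation exactly. Nonlinear corrections of this type were used by Kim and Pistoia \cite{KP} in the construction of blowing-up solutions. We find that, by duality, the remaining error is controlled by the interaction itself. As a result no pointwise estimate of the remainder is needed. Non-degeneracy enters through a Fredholm argument. The interaction is then detected by dilating a suitably chosen narrow bubble, an idea that goes back to Bahri \cite{Ba} and is also used in \cite{FG,DSW}.

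\medskip

The same estimates show that the ground state can be computed by repeatedly solving Poisson's equation, with no recentering or rescaling.

\begin{corollary}\label{cor:iter}
Let $N,p,q$ be as in Theorem \ref{thm:main}, and let $f_0\geq0$ with $\|f_0\|_\qb=1$. Define
$$
f_{k+1}=\frac{\mathcal Tf_k}{\|\mathcal Tf_k\|_\qb},\qquad \mathcal Tf=\Big((-\Delta)^{-1}\big[((-\Delta)^{-1}f)^p\big]\Big)^q .
$$
Then $\sum_k\|f_{k+1}-f_k\|_\qb<\infty$, and $f_k\to U_z^q/\|U^q\|_\qb$ in $L^\qb(\R^N)$ for some $z$.
\end{corollary}

Convergence was proved by Lu \cite{Lu} for radially non-increasing $f_0$, and for Riesz potentials of any order in $[2,N)$. Here $f_0$ has no symmetry.

Theorems \ref{thm:main} and \ref{thm:sharp} and Corollary \ref{cor:iter} are proved, in this order, in the next three sections.

%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Integral formulation}

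Put $m=N-2$ and let $I=(-\Delta)^{-1}$, which is convolution with a positive multiple of $|x|^{-m}$. By the Hardy--Littlewood--Sobolev inequality, $I$ is bounded from $L^\pb$ to $L^{q+1}$ and from $L^\qb$ to $L^{p+1}$. Moreover, $\dot W^{2,\pb}=I(L^\pb)$ and $\dot W^{2,\qb}=I(L^\qb)$. If $w$ changes sign, $w^p$ and $w^q$ stand for $|w|^{p-1}w$ and $|w|^{q-1}w$. We set
$$
\kappa=\min\{1,p\},\qquad \beta=\min\{b,pa\},\qquad \gamma=a+\beta=\min\{m,(p+1)m-N\}.
$$
The following consequences of \eqref{eq:hyp} and $p\leq q$ will be used freely:
$$
a+b=m,\quad a\leq b,\quad \kappa q>1,\quad N-pm=b-pa,\quad q\gamma-N=q\beta-a>0 .
$$
Note also that $pa/m=p(p+1)/(p+q+2)$. The thresholds $q=p^2-2$ and $q=p^2+p-1$ in \eqref{eq:zeta} are $pa=m$ and $pm=N$, respectively, and the last line of \eqref{eq:zeta} is the case $pm<N$.

The next lemma collects all that we need to know about the ground state.

\begin{lemma}\label{lem:gs}
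The functions $U,V$ are smooth, positive, radial and strictly decreasing, and they have the following properties.
\begin{enumerate}
\item[(a)] Every non-negative, non-zero solution $(u,v)\in L^{q+1}\times L^{p+1}$ of $u=I(v^p)$, $v=I(u^q)$ is a bubble.
\item[(b)] One has $V\approx(1+|x|)^{-m}$ and $U\approx(1+|x|)^{-\gamma}$, with an additional factor $\log(2+|x|)$ in the estimate for $U$ if $pm=N$. Moreover, $|\nabla\log U|+|\nabla\log V|\lesssim(1+|x|)^{-1}$.
\item[(c)] The solutions $(\Psi,\Phi)\in I(L^\pb)\times I(L^\qb)$ of
\begin{equation}\label{eq:lin}
\Psi=I(pV^{p-1}\Phi),\qquad \Phi=I(qU^{q-1}\Psi)
\end{equation}
form a space of dimension $N+1$, spanned by the derivatives of $(U_z,V_z)$ at $z=(1,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{Ha}, a solution as in (a) is smooth, and radial and strictly decreasing about some point. Two radial solutions can be scaled so that $u_1(0)=u_2(0)$. If $v_1(0)>v_2(0)$, integrating the radial equations shows that $u_1-u_2$ decreases and $v_1-v_2$ increases on $(0,\infty)$, which contradicts the decay at infinity. Hence $v_1(0)=v_2(0)$ and the solutions coincide.

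The decay rates in (b) are \cite[Theorem 2]{HuvdV}. Since $r^{N-1}|U'(r)|$ increases, we have $U(r)=\int_r^\infty|U'|\geq r|U'(r)|/(N-2)$, and likewise for $V$. Part (c) is \cite[Theorem 1]{FKP}.
\end{proof}

By (b), the maps $z\mapsto U_z^q\in L^\qb$ and $z\mapsto V_z^p\in L^\pb$ are $C^1$. From now on $(\Psi,\Phi)$ denotes $\partial_\mu(U_z,V_z)$ at $z=(1,0)$. Then
\begin{equation}\label{eq:Phi}
|\Psi|\lesssim U,\qquad|\Phi|\lesssim V,\qquad \lim_{|x|\to\infty}\frac{\Phi(x)}{V(x)}=a .
\end{equation}
To see the last assertion, note that $U^q$ and $qU^{q-1}\Psi$ are $O(|x|^{-N-\delta})$ for some $\delta>0$. Thus $\Phi/V$ tends to $\int qU^{q-1}\Psi/\int U^q$, which equals $a$ because $\int U_z^q=\mu^a\int U^q$.

We shall work with the residual
$$
\Gamma_0(u,v):=\|u-I(v^p)\|_{q+1}+\|v-I(u^q)\|_{p+1}\lesssim\Gamma(u,v).
$$

\begin{proposition}\label{prop:main}
Let $(u_n,v_n)$ be non-negative and bounded in $L^{q+1}\times L^{p+1}$, with $\liminf\|u_n\|_{q+1}>0$ and $\Gamma_0(u_n,v_n)\to0$. Then there are $\nu\geq1$, $C<\infty$ and $z_{1,n},\dots,z_{\nu,n}$ such that, along a subsequence, $\int u_n^{q+1}\to\nu E$, the left side of \eqref{eq:main2} is at most $C\,\Gamma_0(u_n,v_n)$, and
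\begin{equation}\label{eq:prop}
\Big\|v_n^p-\sum_iV_{z_{i,n}}^p\Big\|_\pb+\Big\|u_n^q-\sum_iU_{z_{i,n}}^q\Big\|_\qb\leq C\,\zeta\big(\Gamma_0(u_n,v_n)\big).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $(u_n,v_n)$ violates the conclusion with $C=n$. By \eqref{eq:energy} the sequence is bounded in $\dot W^{2,\pb}\times\dot W^{2,\qb}$. So the left sides of \eqref{eq:main} and \eqref{eq:main2} are bounded, which forces $\Gamma(u_n,v_n)\to0$. We apply Proposition \ref{prop:main}; by \eqref{eq:energy}, it produces exactly $\nu$ bubbles. The function $\zeta$ is increasing and satisfies $\zeta(2t)\lesssim\zeta(t)$, and $t\lesssim\zeta(t)$ for $t\leq1$. Hence \eqref{eq:main} and \eqref{eq:main2} hold along a subsequence with a fixed constant, a contradiction.
\end{proof}

In the remainder of this section we prove Proposition \ref{prop:main}. We drop the index $n$, pass to subsequences without comment, and write $\Gamma_0$ for $\Gamma_0(u,v)$. Implicit constants are independent of $n$.

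%%%%%%%%%%%%%%%%%%

\subsection{Extraction of the bubbles}

To view $w\in L^s$ {\em in the frame of} $z=(\mu,\xi)$ means to replace it by $\mu^{N/s}w(\xi+\mu\,\cdot)$. This preserves $\Gamma_0$ and turns $(U_z,V_z)$ into $(U,V)$. Two sequences $z_i,z_j$ are called {\em separated} if
$$
\frac{\min\{\mu_i,\mu_j\}}{D_{ij}}\to0,\qquad D_{ij}:=\mu_i+\mu_j+|\xi_i-\xi_j| .
$$
If they are not separated, then a subsequence of $z_j$ converges in the frame of $z_i$.

Convergence in measure is always understood on bounded sets. We use three standard facts, in which $1<s<\infty$.
\begin{itemize}
\item[-] A bounded sequence in $L^s$ that converges in measure also converges weakly and in $L^1_{\rm loc}$.
\item[-] If a sequence converges weakly in $L^\pb$ or $L^\qb$, its image under $I$ converges in measure.
\item[-] If $z_i,z_j$ are separated, a sequence that converges in $L^s$ in one frame tends to zero in measure in the other.
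\end{itemize}
We abbreviate $U_i=U_{z_i}$ and $V_i=V_{z_i}$. The following lemma is the analogue of \cite{St}.

\begin{lemma}\label{lem:struwe}
There are $\nu\geq1$ pairwise separated sequences $z_1,\dots,z_\nu$ such that $\int u^{q+1}\to\nu E$ and
$\|u-\sum_iU_i\|_{q+1}+\|v-\sum_iV_i\|_{p+1}\to0$.
\end{lemma}

\begin{proof}
Let $\|g\|_*=\sup_{\mu,\xi}\mu^{-b}\int_{B(\xi,\mu)}|g|$, and let $M$ be the maximal operator. Splitting the kernel at distance $r$, as in \cite{He}, gives $|Ig|\lesssim r^{N-m}Mg+r^{-a}\|g\|_*$. Optimizing in $r$ and applying the maximal inequality, we obtain
\begin{equation}\label{eq:hedberg}
\|Ig\|_{q+1}^{q+1}\lesssim\|g\|_\pb^{\pb}\,\|g\|_*^{q+1-\pb}.
\end{equation}

Suppose that we have found $k\geq0$ separated sequences such that the pair $(\tilde u,\tilde v)=(u-\sum_{i\leq k}U_i,\ v-\sum_{i\leq k}V_i)$ tends weakly to zero in each of their frames and
$$
\Gamma_0(\tilde u,\tilde v)\to0,\qquad\int|\tilde u|^{q+1}=\int u^{q+1}-kE+o(1).
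$$
If $\|\tilde u\|_{q+1}\to0$, then also $\|\tilde v\|_{p+1}\to0$ and we stop. Otherwise \eqref{eq:hedberg} with $g=\tilde v^p$ gives a frame in which $\int_{B(0,1)}|\tilde v|^p\gtrsim1$. In this frame $\tilde u^q$ and $\tilde v^p$ converge weakly. Therefore $(\tilde u,\tilde v)$ converges in measure, and its limit is a non-zero solution of the integral system. It follows that the new frame is separated from the earlier ones. Hence $(u,v)$ has the same limit, and the limit is non-negative. By Lemma \ref{lem:gs}(a) we may adjust the frame, which we call $z_{k+1}$, so that the limit is $(U,V)$.

For $s=p,q$ and $\delta>0$ we have $|(A+B)^s-A^s|\leq\delta|A|^s+C_\delta|B|^s$. The Brezis--Lieb argument \cite{BL} then shows that, in this frame,
$$
\|\tilde u^q-(\tilde u-U)^q-U^q\|_\qb+\|\tilde v^p-(\tilde v-V)^p-V^p\|_\pb\to0
$$
and $\int|\tilde u-U|^{q+1}=\int|\tilde u|^{q+1}-E+o(1)$. Thus the inductive hypothesis holds for $k+1$. The process stops because $\int u^{q+1}$ is bounded, and it does not stop at $k=0$.
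\end{proof}

Call the parameters just found $z_i^0$. From now on, $z_1,\dots,z_\nu$ are chosen to
\begin{equation}\label{eq:min}
\text{minimize}\quad\Big\|u^q-\sum_iU_{z_i}^q\Big\|_\qb\quad\text{subject to}\quad|\mu_i-\mu_i^0|+|\xi_i-\xi_i^0|\leq\tfrac12\mu_i^0 .
\end{equation}
These sequences are again separated, and the minimum tends to zero. Taking weak limits in the frame of $z_i^0$, we see that $z_i\to(1,0)$ in that frame. So the conclusion of Lemma \ref{lem:struwe} remains valid, and $z_i$ stays away from the boundary of the constraint. We order the bubbles so that $\mu_1\leq\dots\leq\mu_\nu$.

%%%%%%%%%%%%%%%%%%

\subsection{The approximate solution and its error}

We compare $(u,v)$ with $(W,\sigma)$, where
$$
F=\sum_iU_i^q,\qquad\sigma=IF=\sum_iV_i,\qquad W=I(\sigma^p).
$$
The relevant errors are
$$
h=W^q-F,\qquad h_V=\sigma^p-\sum_iV_i^p,\qquad h_U=\Big(\sum_iU_i\Big)^q-F .
$$
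Put $w_i=W-U_i=I(\sigma^p-V_i^p)\geq0$. By the symmetry of $I$,
\begin{equation}\label{eq:dual}
Q_i:=\int(\sigma^p-V_i^p)V_i=\int U_i^q\,w_i ,
\end{equation}
and $Q:=\sum_iQ_i$ is the left side of \eqref{eq:main2}.

Let $U_{(1)}(x)$ and $U_{(2)}(x)$ be the largest and second largest of the numbers $U_i(x)$, with $U_{(2)}=0$ if $\nu=1$. Define $V_{(1)}$ and $V_{(2)}$ in the same way. We partition $\R^N$ into sets $\Omega_i$ on which $U_i=U_{(1)}$. Since $V_i^p\leq\sigma^p\lesssim\sum_jV_j^p$, we have $W\approx U_{(1)}$.

For $t_1\geq t_2\geq\dots\geq t_\nu\geq0$ one has the elementary bounds
\begin{equation}\label{eq:elem}
\Big|\Big(\sum_it_i\Big)^s-\sum_it_i^s\Big|\approx
\begin{cases}t_1^{s-1}t_2&\text{if } s>1,\\ t_2^s&\text{if } 0<s<1.\end{cases}
\end{equation}
In particular $Q\approx\int V_{(1)}^pV_{(2)}\leq\sum_{i\neq j}\int V_i^pV_j\to0$. As $\kappa\pb>1$, we also get
\begin{equation}\label{eq:hV}
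|h_V|\lesssim V_{(1)}^{p-\kappa}V_{(2)}^\kappa,\qquad\big\|V_{(1)}^{p-\kappa}V_{(2)}^\kappa\big\|_\pb\lesssim Q^{\frac p{p+1}} .
\end{equation}

When dealing with a pair $i<j$ we write
$$
\lambda=\frac{\mu_i}{\mu_j}\leq1,\qquad\tau=\frac{\mu_j}{D_{ij}}\leq1,\qquad
\epsilon_{ij}=\begin{cases}\lambda^a\tau^\gamma&\text{if } pm\neq N,\\ \lambda^a\tau^\gamma\log(2/\tau)&\text{if } pm=N.\end{cases}
$$
In computations we scale so that $D_{ij}=1$; then $\mu_i=\lambda\tau$ and $\mu_j=\tau$. The functions $r_i(x)=\mu_i+|x-\xi_i|$ then satisfy $r_i+r_j\geq1$. Hence
\begin{equation}\label{eq:rij}
r_j\gtrsim\max\{1,r_i\}\ \text{ on }\{r_i\leq r_j\},\qquad r_i\gtrsim\max\{1,r_j\}\ \text{ on }\{r_j\leq r_i\}.
\end{equation}

\begin{lemma}\label{lem:pair}
One has $\epsilon_{ij}\lesssim Q_i$ for $i<j$, and $S:=\int U_{(1)}U_{(2)}^q=o(Q)$.
\end{lemma}

\begin{proof}
Let $D_{ij}=1$. On the set where $\tau/2\leq|x-\xi_j|\leq1$ and $(x-\xi_j)\cdot(\xi_j-\xi_i)\geq0$ we have $r_i\approx1$ and $r_j\approx|x-\xi_j|$. There $V_i\approx(\lambda\tau)^a\lesssim V_j$, and so $\sigma^p-V_i^p\gtrsim V_j^p$. This gives
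$$
Q_i\gtrsim(\lambda\tau)^a\,\tau^{pa}\int_{\tau/2}^1r^{b-pa}\,\frac{dr}r\approx\epsilon_{ij}.
$$

For the second assertion, choose $s\in(1,q)$ with $s\beta>a$, and let $t=q+1-s\in(1,q)$. Then $\max\{U_i,U_j\}\min\{U_i,U_j\}^q\leq U_i^sU_j^t$. Take $\beta'<\beta$ close to $\beta$, such that $\gamma'=a+\beta'$ satisfies $s\gamma'\neq N$ and $t\gamma'\neq N$. We have $U_i\lesssim\mu_i^{\beta'}r_i^{-\gamma'}$ and $(s+t)\gamma'>N$. By \eqref{eq:rij},
$$
\int U_i^sU_j^t\lesssim\mu_i^{s\beta'}\mu_j^{t\beta'}\big(1+\mu_i^{N-s\gamma'}+\mu_j^{N-t\gamma'}\big)
=\lambda^{s\beta'}\tau^{(q+1)\beta'}+\lambda^{ta}\tau^{t\gamma'}+\lambda^{s\beta'}\tau^{s\gamma'}.
$$
If $\beta'$ is close enough to $\beta$, every exponent of $\lambda$ exceeds $a$ and every exponent of $\tau$ exceeds $\gamma$. Thus $S\lesssim\max\epsilon_{ij}^{1+\delta}\lesssim Q^{1+\delta}$ for some $\delta>0$.
\end{proof}

\begin{lemma}\label{lem:h}
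One has $\|h\|_\qb\lesssim Q^{\frac q{q+1}}$ and $\int_{\Omega_i}(U_i^{q-1}w_i^2+w_i^{q+1})=o(Q)$ for each $i$.
\end{lemma}

\begin{proof}
On $\Omega_i$ we have $w_i\lesssim U_i$, as well as
\begin{equation}\label{eq:hpt}
|h|\lesssim U_i^{q-1}w_i+U_{(2)}^q,\qquad w_i\lesssim U_{(2)}+|Ih_V| .
\end{equation}
Hence $|h|^\qb\lesssim U_i^qw_i+U_{(2)}^{q+1}$ there, and \eqref{eq:dual} gives $\int|h|^\qb\lesssim Q+S\lesssim Q$. Next, by \eqref{eq:hV} and $pq>1$,
$$
\int_{\Omega_i}w_i^{q+1}\lesssim S+Q^{\frac{p(q+1)}{p+1}}=o(Q).
$$
Finally, H\"older's inequality gives $\int_{\Omega_i}U_i^{q-1}w_i^2\leq Q_i^{1-1/q}\big(\int_{\Omega_i}w_i^{q+1}\big)^{1/q}=o(Q)$.
\end{proof}

%%%%%%%%%%%%%%%%%%

\subsection{Non-degeneracy and the remainder}

If $p<1$, the coefficient $V^{p-1}$ in \eqref{eq:lin} grows at infinity. The next lemma shows that the decay of $U^{q-1}$ compensates for this.

\begin{lemma}\label{lem:A}
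The operator $A\phi=U^{q-1}I(V^{p-1}\phi)$ is compact from $L^{p+1}$ to $L^\qb$. The fixed points of $T=pq\,AI$ in $L^\qb$ are the directional derivatives of $U_z^q$ at $z=(1,0)$.
\end{lemma}

\begin{proof}
For $R=1,2,4,\dots$ let $\chi_R$ be the indicator function of $\{R\leq1+|x|<2R\}$. Then
$$
\|\chi_RI\chi_{R'}\|_{L^{p+1}\to L^\qb}\lesssim\max\{R,R'\}^{-m}R^{qa}(R')^{pb}.
$$
For non-adjacent shells this is H\"older's inequality. For equal or adjacent shells it follows from Young's and H\"older's inequalities, since $\qb<p+1$. Each of these operators is compact, since its kernel is weakly singular and has bounded support. Up to a power of $\log(2R)$, Lemma \ref{lem:gs}(b) now bounds the norm of $\chi_RA\chi_{R'}$ by a constant times
$$
\max\{R,R'\}^{-m}R^{k}(R')^{k'},\qquad k=a-(q-1)\beta,\quad k'=m-pa .
$$
Here $k<m$, $k'<m$ and $m-k-k'=(pa-\beta)+(q\beta-a)>0$. So these norms are summable, and $A$ is compact.

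Consequently $T$ is compact, and $\dim\ker(1-T)=\dim\ker(1-T^*)$. Let $\psi\in L^{q+1}$ satisfy $\psi=T^*\psi=pq\,IA^*\psi$, and put $\phi=I(qU^{q-1}\psi)\in I(L^\qb)$. Then $pV^{p-1}\phi=pq\,A^*\psi\in L^\pb$, so $(\psi,\phi)$ solves \eqref{eq:lin} in the class of Lemma \ref{lem:gs}(c). Hence both kernels have dimension at most $N+1$. The $N+1$ partial derivatives of $U_z^q$ are linearly independent fixed points of $T$, and the lemma follows.
\end{proof}

We define the remainders
$$
\eta=u^q-F,\qquad\phi=v-\sigma,\qquad\rho=u-W,\qquad t=\|\eta\|_\qb+\Gamma_0\to0 .
$$
With $\|e_1\|_{q+1}+\|e_2\|_{p+1}=\Gamma_0$, they satisfy
\begin{equation}\label{eq:rem}
\phi=I\eta+e_2,\qquad\rho=I(v^p-\sigma^p)+e_1,\qquad\eta=(W+\rho)^q-W^q+h .
\end{equation}
It follows that
\begin{equation}\label{eq:apriori}
\|\phi\|_{p+1}\lesssim t,\qquad\|v^p-\sigma^p\|_\pb+\|\rho\|_{q+1}\lesssim t^\kappa,\qquad\|U_i^{q-1}\rho\|_\qb\lesssim t .
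\end{equation}
For $p\geq1$ the last bound is H\"older's inequality. For $p<1$ it follows from the boundedness of $A$, applied in the frame of $z_i$, and from
\begin{equation}\label{eq:sublin}
|v^p-\sigma^p|\lesssim\sigma^{p-1}|\phi|\leq V_i^{p-1}|\phi| .
\end{equation}

\begin{lemma}\label{lem:t}
One has $t\lesssim\Gamma_0+\|h\|_\qb$.
\end{lemma}

\begin{proof}
Otherwise $t>0$ and $\Gamma_0+\|h\|_\qb=o(t)$ along a subsequence. Let $\eta_i$ be the weak limit of $\eta/t$ in the frame of $z_i$.

\emph{Step 1.} We claim that, in the frame of $z_i$,
\begin{equation}\label{eq:strong}
qU^{q-1}\rho/t\to T\eta_i\qquad\text{strongly in } L^\qb .
\end{equation}
We have $\phi/t\to I\eta_i$, $\phi\to0$ and $\sigma\to V$ in measure. Hence $g:=(v^p-\sigma^p)/t$ tends in measure to $g_\infty=pV^{p-1}I\eta_i$. Recall that $\rho/t=Ig+o(1)$ in $L^{q+1}$.

If $p<1$, then $V^{1-p}g$ is bounded in $L^{p+1}$ by \eqref{eq:sublin}. It therefore converges weakly to $pI\eta_i$, and \eqref{eq:strong} follows from the compactness of $A$. If $p\geq1$, then $g$ is bounded in $L^\pb$ and converges weakly to $g_\infty$. So $|Ig-Ig_\infty|^\qb$ tends to zero in measure and weakly in $L^q$. Testing against $U^{(q-1)\qb}\in L^{q/(q-1)}$ gives \eqref{eq:strong}.

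\emph{Step 2.} For every $\delta>0$,
$$
|(W+\rho)^q-W^q-qW^{q-1}\rho|\leq\delta\,W^{q-1}|\rho|+C_\delta|\rho|^q .
$$
By \eqref{eq:rem}, \eqref{eq:apriori}, $W\approx U_{(1)}$ and $\kappa q>1$, we obtain $\eta=qW^{q-1}\rho+o(t)$ in $L^\qb$. The quotient $W^{q-1}/\sum_jU_j^{q-1}$ is bounded. It tends to $1$ in measure in each frame, because $W-\sum_jU_j=Ih_V\to0$ in $L^{q+1}$. In view of \eqref{eq:strong}, this shows that
\begin{equation}\label{eq:etasum}
\eta/t=\sum_iqU_i^{q-1}\rho/t+o(1)\qquad\text{in } L^\qb .
\end{equation}
Taking the weak limit in the frame of $z_i$, we find $\eta_i=T\eta_i$. By Lemma \ref{lem:A}, $\eta_i$ is the derivative of $U_z^q$ in some direction $c_i\in\R^{N+1}$. Let $z_i'$ be the parameter which equals $(1,0)+tc_i$ in the frame of $z_i$. Then \eqref{eq:strong} and \eqref{eq:etasum} give $\|u^q-\sum_iU_{z_i'}^q\|_\qb=o(t)$. Since $\|\eta\|_\qb/t\to1$, this contradicts \eqref{eq:min}.
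\end{proof}

%%%%%%%%%%%%%%%%%%

\subsection{The interaction is bounded by the residual}

\begin{lemma}\label{lem:Q}
One has $Q\lesssim\Gamma_0$.
\end{lemma}

\begin{proof}
We may assume that $\nu\geq2$. Let $(\Psi_i,\Phi_i)=\mu_i\partial_{\mu_i}(U_i,V_i)$ and
$$
P_i=\int(\sigma^p-V_i^p)\,\Phi_i .
$$
We show that $|P_i|\lesssim\Gamma_0+o(Q)$ for every $i$, and that $P_i\gtrsim Q$ for some $i$.

\emph{Step 1. The upper bound.} Test $u-U_i=I(v^p-V_i^p)+e_1$ against $qU_i^{q-1}\Psi_i$, and test $\phi=I\eta+e_2$ against $pV_i^{p-1}\Phi_i$. Using \eqref{eq:lin} and adding the results, we obtain $P_i+X_i+Y_i=O(\Gamma_0)$, where
$$
X_i=\int\Phi_i\big(v^p-\sigma^p-pV_i^{p-1}\phi\big),\qquad Y_i=\int\Psi_i\big(\eta-qU_i^{q-1}(u-U_i)\big).
$$
By Lemmas \ref{lem:h} and \ref{lem:t}, $t\lesssim\Gamma_0+Q^{q/(q+1)}$. Since $\kappa q>1$ and $S=o(Q)$, it follows that
\begin{equation}\label{eq:small}
t^{1+\kappa}+Q^{\frac p{p+1}}\,t+S^{\frac1{q+1}}\,t=o(\Gamma_0+Q).
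\end{equation}

Taylor's formula, and a distinction according to whether or not $V_i=V_{(1)}$, give
$$
\sigma\,|v^p-\sigma^p-p\sigma^{p-1}\phi|\lesssim\sigma^{p-\kappa}|\phi|^{1+\kappa}+|\phi|^{p+1},\qquad
V_i\,|\sigma^{p-1}-V_i^{p-1}|\lesssim V_{(1)}^{p-\kappa}V_{(2)}^\kappa .
$$
By \eqref{eq:Phi}, \eqref{eq:hV} and \eqref{eq:apriori}, we conclude that $|X_i|\lesssim t^{1+\kappa}+Q^{p/(p+1)}t$.

We turn to $Y_i$. On $\Omega_i$ we expand $u^q$ around $U_i$ and use $u-U_i=w_i+\rho$. The integrand is then bounded by a constant times
$$
U_i^{q-1}w_i^2+w_i^{q+1}+U_i^{q-1}\rho^2+|\rho|^{q+1}+U_{(1)}U_{(2)}^q .
$$
Outside $\Omega_i$ we have $U_i\leq U_{(2)}$ and $|u-U_i|\lesssim U_{(1)}+|\rho|$. There the integrand is bounded by a constant times
$$
U_{(2)}|\eta|+U_{(1)}U_{(2)}^q+|\rho|^{q+1}.
$$
By \eqref{eq:apriori} we have $\int U_i^{q-1}\rho^2\leq\|U_i^{q-1}\rho\|_\qb\|\rho\|_{q+1}\lesssim t^{1+\kappa}$ and $\int|\rho|^{q+1}\lesssim t^{\kappa(q+1)}\lesssim t^{1+\kappa}$. Moreover, $\int U_{(2)}|\eta|\leq S^{1/(q+1)}t$. Together with Lemmas \ref{lem:pair} and \ref{lem:h} and with \eqref{eq:small}, this proves $|X_i|+|Y_i|=o(\Gamma_0+Q)$.

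\emph{Step 2. The lower bound.} We first fix $R$ such that, with $B=B(0,R)$,
\begin{equation}\label{eq:R}
\Phi\geq\frac a2V\quad\text{outside } B,\qquad\int_BV^{p-1}\Phi>0 .
\end{equation}
By \eqref{eq:Phi} the first condition holds for large $R$. So does the second. Indeed, if $pm\leq N$, the integral tends to $+\infty$ with $R$. If $pm>N$, it tends to $\frac bp\int V^p$, because $\int V_z^p=\mu^b\int V^p$.

We may assume that all the ratios $Q_j/Q$ converge. Let $i$ be the smallest index for which the limit is positive, and work in the frame of $z_i$. We split the indices $j\neq i$ into two sets: $j\in J_0$ if $\mu_j+|\xi_j|$ is bounded, and $j\in J_\infty$ if it tends to infinity. Put
$$
\sigma'=V+\sum_{j\in J_\infty}V_j,\qquad\ell=\sum_{j\in J_\infty}V_j(0).
$$
For $j\in J_\infty$, Lemma \ref{lem:gs}(b) shows that $V_j(0)\to0$ and that $V_j/V_j(0)\to1$ uniformly on $B$. Hence $(\sigma')^p-V^p=(p+o(1))\,\ell\,V^{p-1}$ uniformly on $B$.

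For $j\in J_0$, separation forces $\mu_j\to0$. Thus $j<i$, and Lemma \ref{lem:pair} gives $\mu_j^a\approx\epsilon_{ji}\lesssim Q_j=o(Q)$. We have $\int_BV_j\lesssim\mu_j^a$. If $p>1$ we also have, because $b\geq a$,
$$
\int_BV_j^p\lesssim\mu_j^{pa}\Big(1+\int_{\mu_j}^1r^{b-pa}\,\frac{dr}r\Big)\lesssim\mu_j^a .
$$
Since $\sigma'\approx1$ on $B$, it follows that
$$
\int_B\big(\sigma^p-(\sigma')^p\big)\lesssim\sum_{j\in J_0}\int_B\big(V_j+V_j^{\max\{1,p\}}\big)=o(Q).
$$

By \eqref{eq:R}, there are therefore constants $c_1,c_2>0$ such that
$$
\int_B(\sigma^p-V^p)\Phi=(c_1+o(1))\ell+o(Q),\qquad\int_B(\sigma^p-V^p)V=(c_2+o(1))\ell+o(Q).
$$
Outside $B$ we use $\Phi\geq\frac a2V$. Altogether $P_i\geq c\,Q_i-o(Q)\gtrsim Q$.
\end{proof}

%%%%%%%%%%%%%%%%%%

\subsection{The optimal rate}

It remains to compute the size of $h_V$ and $h_U$. The next lemma holds for arbitrary $z_1,\dots,z_\nu$. We put $\epsilon=\max_{i<j}\epsilon_{ij}$, with $\epsilon=0$ if $\nu=1$.

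\begin{lemma}\label{lem:rate}
If $pm\geq N$, then $\|h_V\|_\pb\lesssim\zeta(\epsilon)$. If $pm>N$ or $p=1$, then $\|h_U\|_\qb\lesssim\zeta(\epsilon)$.
\end{lemma}

We first use the lemma to finish the argument.

\begin{proof}[Proof of Proposition \ref{prop:main}]
In view of Lemmas \ref{lem:struwe} and \ref{lem:Q}, only \eqref{eq:prop} is left. By \eqref{eq:apriori}, its left side is at most $Ct^\kappa+\|h_V\|_\pb$. We know that
\begin{equation}\label{eq:tfinal}
\epsilon\lesssim Q\lesssim\Gamma_0,\qquad t\lesssim\Gamma_0+\|h\|_\qb\lesssim\Gamma_0^{\frac q{q+1}} .
\end{equation}
The bound $\|h_V\|_\pb\lesssim\zeta(\Gamma_0)$ is trivial if $p=1$. It follows from \eqref{eq:hV} if $pm<N$ and $p\neq1$, and from Lemma \ref{lem:rate} if $pm\geq N$.

If $pm\leq N$, then $p<q$, and therefore $\frac{\kappa q}{q+1}>\frac p{p+1}$. For $p\neq1$ this gives $t^\kappa\lesssim\zeta(\Gamma_0)$. In the remaining cases, $pm>N$ or $p=1$, we have $\kappa=1$. Since $W=\sum_iU_i+Ih_V$, we also have $\|h\|_\qb\lesssim\|h_V\|_\pb+\|h_U\|_\qb\lesssim\zeta(\Gamma_0)$. Thus again $t^\kappa\lesssim\zeta(\Gamma_0)$.
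\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rate}]
\emph{Step 1. A model integral.} Let $s>1$ and $d>0$, and set $\bar s=\frac{s+1}s$, $c=\frac N{s+1}$ and $\ell=c+d$. For $i<j$ put
$$
Z_i=\mu_i^d\,r_i^{-\ell},\qquad G=\max\{Z_i,Z_j\}^{s-1}\min\{Z_i,Z_j\}.
$$
For $k>0$ and $0<r\leq1$, let $\omega_k(r)=r^{\min\{k,\ell\}}$ if $k\neq\ell$, and let $\omega_\ell(r)=r^\ell(\log\frac2r)^{1/\bar s}$. Then
$$
\omega_k(r)\approx r^k\Big(1+\int_r^1y^{\bar s(\ell-k)}\frac{dy}y\Big)^{1/\bar s}\approx r^\ell\Big(1+\int_r^1y^{\bar s(k-\ell)}\frac{dy}y\Big)^{1/\bar s}.
$$
We claim that
\begin{equation}\label{eq:G}
\|G\|_{\bar s}\lesssim\omega_{sd}(\lambda^\theta\tau),\qquad\theta=\min\{c,d\}/\ell,
\end{equation}
and that the same bound holds with some $\theta>d/\ell$ if $d<c$ and $sd<\ell$.

Let $D_{ij}=1$ and $r_0=\lambda^{d/\ell}$, so that $Z_i=\tau^d(r_0/r_i)^\ell$ and $\mu_i/r_0=\lambda^{c/\ell}\tau$. Since $G$ increases with both $Z_i$ and $Z_j$, \eqref{eq:rij} gives
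$$
G\lesssim\tau^{sd}\times
\begin{cases}
\lambda^d\,r_j^{-(s-1)\ell}\max\{1,r_j\}^{-\ell}&\text{if } r_j\leq r_i,\\
(r_0/r_i)^{(s-1)\ell}&\text{if } r_i\leq\min\{r_0,r_j\},\\
(r_0/r_i)^{\ell}\max\{1,r_i\}^{-(s-1)\ell}&\text{if } r_0\leq r_i\leq r_j .
\end{cases}
$$
We integrate over the three regions in polar coordinates and use $N=\bar ssc$. This yields
$$
\|G\|_{\bar s}\lesssim\lambda^d\,\omega_{sd}(\tau)+\omega_{sd}(\lambda^{c/\ell}\tau)+\tau^{sd}\,\omega_{sc}(\lambda^{d/\ell}).
$$
Let $k=\min\{sd,\ell\}$. Then $\omega_{sd}(\lambda^\theta\tau)\geq\lambda^{\theta k}\omega_{sd}(\tau)\gtrsim\lambda^{\theta k}\tau^{sd}$. Hence all three terms are $O(\omega_{sd}(\lambda^\theta\tau))$ provided that
$$
\theta\leq c/\ell\qquad\text{and}\qquad\theta k\leq d,
$$
where the second inequality has to be strict if $sc=\ell$. For $\theta=\min\{c,d\}/\ell$ these conditions hold, except when $c=d$ and $sd=\ell$. In that case the first two terms are estimated as before, and the third is $\tau^\ell\omega_\ell(\lambda^\theta)\leq\omega_\ell(\lambda^\theta\tau)$. This proves \eqref{eq:G}. If $d<c$ and $sd<\ell$, both conditions are strict at $\theta=d/\ell$, so $\theta$ can be increased.

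\emph{Step 2.} By \eqref{eq:elem} and Lemma \ref{lem:gs}(b), in each of the following cases the function to be estimated is bounded by a sum of functions $G$.

Let $pm>N$, so that $\epsilon_{ij}=(\lambda^{a/m}\tau)^m$. For $h_V$ we take $(s,c,d)=(p,b,a)$, and the right side of \eqref{eq:G} is comparable to $\zeta(\epsilon_{ij})$. For $h_U$ we take $(s,c,d)=(q,a,b)$. This gives the same bound if $p=q$, and a bound that is no larger if $p<q$, since then $qb>pa$.

Let $p=1$, so that $\epsilon_{ij}=(\lambda^{1/2}\tau)^{2a}$. For $h_U$ we take $(s,c,d)=(q,a,a)$, and \eqref{eq:G} again gives $\zeta(\epsilon_{ij})$.

Finally, let $pm=N$ and $(s,c,d)=(p,b,a)$. Then $d<c$ and $sd=b<m$. So for some $a'>a$,
$$
\|G\|_\pb\lesssim(\lambda^{a'}\tau^m)^{\frac p{p+1}} .
$$
Since $L(\epsilon_{ij})\lesssim\log(2/\lambda)\log(2/\tau)$, we have $\lambda^{a'}\tau^m\lesssim\epsilon_{ij}/L(\epsilon_{ij})$. This completes the proof.
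\end{proof}

%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{The configuration}

We place $\nu\geq2$ bubbles with $\mu_i=1$ on a line, with consecutive centers at distance $R$, and let $R\to\infty$ along a sequence. We keep the notation of Section \ref{sec:main} and put $r=\min_ir_i$. Then $\epsilon\approx R^{-\gamma}$, with an additional factor $\log R$ if $pm=N$, and
$$
V_{(1)}\approx r^{-m},\qquad V_{(2)}\approx(R+r)^{-m},\qquad U_{(2)}\lesssim\epsilon .
$$

For the pairs $(u,v)$ constructed below, the left side of \eqref{eq:main} tends to zero. In particular $\int u^{q+1}\to\nu E$, and $\Gamma(u,v)>0$ by Lemma \ref{lem:gs}(a). Let $\tilde z_1,\dots,\tilde z_\nu$ realize $\dist_\nu(u,v)$ up to an additive error $\epsilon$. After relabeling and passing to a subsequence,
\begin{equation}\label{eq:match}
|\tilde z_i-z_i|\to0\qquad\text{for } i=1,\dots,\nu .
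\end{equation}
Indeed, $\sum_jV_{\tilde z_j}^p\rightharpoonup V^p$ in the frame of each $z_i$, so at least one $\tilde z_j$ converges in that frame. No $\tilde z_j$ converges in two different frames. Hence exactly one converges in each frame, and its limit must be $(1,0)$.

\subsection{The case $\zeta(t)=t$}

Here $p\geq1$, so $\Gamma$ is Lipschitz on bounded subsets of $\dot W^{2,\pb}\times\dot W^{2,\qb}$. By Lemma \ref{lem:rate}, the residual of $(\sum_iU_i,\sigma)$ is $O(\epsilon)$. Let $u=(1+\sqrt\epsilon)\sum_iU_i$ and $v=\sigma$. Then $\Gamma(u,v)\approx\sqrt\epsilon$. By \eqref{eq:match} and Lemma \ref{lem:rate}, the sum of the bubbles with parameters $\tilde z_i$ also has residual $O(\epsilon)$. Therefore $\Gamma(u,v)\lesssim\dist_\nu(u,v)+\epsilon$, and this proves the theorem in the present case.

\subsection{The remaining cases}

Now $\epsilon=o(\zeta(\epsilon))$. Either $p\neq1$ and $pa\leq m$, or $p=1$ and $q\leq2$. We reduce the residual to $O(\epsilon)$ by iterating the system finitely many times. Each step gains a fixed amount of decay, as in the bootstrap of \cite[Section 3]{FKP}.

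\medskip\noindent
\textsc{Step 1.} We show that $|h|\lesssim\epsilon\,U_{(1)}^{q-1}$. By \eqref{eq:hV},
$$
|h_V(x)|\lesssim\sum_iH(|x-\xi_i|),\qquad H(y)=(1+y)^{-m(p-\kappa)}(R+y)^{-m\kappa}.
$$
The potential of a radially non-increasing function is largest at its center. Therefore
$$
\|Ih_V\|_\infty\lesssim\int_0^\infty H(y)\,y^{N-m}\,\frac{dy}y\lesssim
\begin{cases}R^{N-(p+1)m}&\text{if } p\leq1,\\[2pt] R^{-m}\big(1+\int_1^Ry^{N-pm}\frac{dy}y\big)&\text{if } p>1.\end{cases}
$$
In both cases the right side is comparable to $\epsilon$. The assertion now follows from \eqref{eq:hpt}.

\medskip\noindent
\textsc{Step 2.} Define
$$
f_0=F,\qquad v_k=If_k,\qquad u_k=I(v_k^p),\qquad f_{k+1}=u_k^q .
$$
Thus $v_0=\sigma$, $u_0=W$ and $f_1-f_0=h$. By induction, for each fixed $k$ we have $v_k\approx r^{-m}$ and $u_k\approx U_{(1)}$, uniformly in $R$. The maps involved are uniformly continuous on bounded sets, and $\|h\|_\qb+\|h_V\|_\pb\to0$. Hence also $\|f_k-F\|_\qb+\|v_k^p-\sum_iV_i^p\|_\pb\to0$.

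Since $q\gamma>N$, we can fix an integer $K\geq1$ so large that $\delta=\gamma/(K+2)$ satisfies $\delta<a$ and $U_{(1)}^{q-1}\lesssim r^{\gamma-\delta-N}$. Put $\vartheta_k=\gamma-(k+1)\delta$. We claim that, for $0\leq k\leq K$,
\begin{equation}\label{eq:boot}
|f_{k+1}-f_k|\lesssim\epsilon\,r^{\vartheta_k-N},\qquad|v_{k+1}^p-v_k^p|\lesssim\epsilon\,r^{\vartheta_k-pm},\qquad|u_{k+1}-u_k|\lesssim\epsilon\,r^{\vartheta_k-\gamma}.
\end{equation}
For $k=0$ the first bound is Step 1. Since $r^{\vartheta-N}\approx\sum_ir_i^{\vartheta-N}$, we have
$$
I(r^{\vartheta-N})\lesssim r^{\vartheta-m}\qquad\text{for } 0<\vartheta<m,
$$
uniformly in $R$. With $\vartheta=\vartheta_k$, and using $v_k\approx v_{k+1}\approx r^{-m}$, we see that the first bound in \eqref{eq:boot} implies the second. Next take $\vartheta=\vartheta_k+m-\gamma$. As $\vartheta_k-pm\leq\vartheta-N$, the second bound implies the third. Finally, $|f_{k+2}-f_{k+1}|\lesssim U_{(1)}^{q-1}|u_{k+1}-u_k|$, so the third bound implies the first one for $k+1$. This proves \eqref{eq:boot}.

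We take $(u,v)=(u_K,v_K)$. Since $\vartheta_K=\delta<a=N-N/\qb$, we obtain
$$
\Gamma(u,v)=\|f_{K+1}-f_K\|_\qb\lesssim\epsilon .
$$

\medskip\noindent
\textsc{Step 3.} We show that
\begin{equation}\label{eq:lower}
\Big\|v_K^p-\sum_iV_i^p\Big\|_\pb+\|f_K-F\|_\qb\gtrsim\zeta(\epsilon).
\end{equation}
Summing \eqref{eq:boot} gives
\begin{equation}\label{eq:sum}
|v_K^p-\sigma^p|\lesssim\epsilon\,r^{\gamma-\delta-pm},\qquad|f_K-f_1|\lesssim\epsilon\,r^{-\delta}\,U_{(1)}^{q-1}.
\end{equation}
Consider the region $\mathcal N=\{R^{1-\delta'}\leq r\leq R\}$, where $\delta'>0$ is small and fixed.

If $p\neq1$, then $|h_V|\gtrsim R^{-m}r^{-(p-1)m}$ on $\mathcal N$ by \eqref{eq:elem}. Hence
$$
\frac{|v_K^p-\sigma^p|}{|h_V|}\lesssim(R/r)^{m-\gamma}\,r^{-\delta}\log R\to0
$$
uniformly on $\mathcal N$, if $\delta'$ is small enough. Therefore
$$
\Big\|v_K^p-\sum_iV_i^p\Big\|_\pb\gtrsim R^{-m}\Big(\int_{R^{1-\delta'}}^Ry^{\pb(m-pa)}\,\frac{dy}y\Big)^{1/\pb}.
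$$
The right side is comparable to $R^{-pa}$ if $pa<m$, and to $R^{-m}(\log R)^{p/(p+1)}$ if $pa=m$. In each of the last four cases of \eqref{eq:zeta}, this is comparable to $\zeta(\epsilon)$.

If $p=1$, then $h=h_U\approx\epsilon\,U_{(1)}^{q-1}$ on $\mathcal N$, and $\epsilon\approx R^{-2a}$. By \eqref{eq:sum},
$$
\|f_K-F\|_\qb\gtrsim\epsilon\Big(\int_{R^{1-\delta'}}^Ry^{\qb(2-q)a}\,\frac{dy}y\Big)^{1/\qb}\approx\zeta(\epsilon).
$$

\medskip\noindent
\textsc{Step 4.} It remains to see that the parameters $\tilde z_i$ do no better. The $N+1$ derivatives of $V_z^p$ at $z=(1,0)$ are linearly independent on the unit ball. By \eqref{eq:match}, this implies
$$
|\tilde z_i-z_i|\lesssim\|V_{\tilde z_i}^p-V_i^p\|_{L^\pb(B(\xi_i,1))}.
$$
On $B(\xi_i,1)$ we have $|v_K^p-V_i^p|\lesssim\epsilon+R^{-m}\lesssim\epsilon$ by \eqref{eq:sum}, and $V_{\tilde z_j}^p\lesssim R^{-pm}\lesssim\epsilon$ for $j\neq i$. Thus $|\tilde z_i-z_i|\lesssim\dist_\nu(u,v)+\epsilon$. Since $U_z^q$ and $V_z^p$ are $C^1$ in $z$, the left side of \eqref{eq:lower} is also $O(\dist_\nu(u,v)+\epsilon)$. As $\epsilon=o(\zeta(\epsilon))$, we conclude that
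$$
\dist_\nu(u,v)\gtrsim\zeta(\epsilon)\gtrsim\zeta\big(\Gamma(u,v)\big).
$$
This completes the proof of Theorem \ref{thm:sharp}. \qed

%%%%%%%%%%%%%%%%%%

\section{Proof of Corollary \ref{cor:iter}}\label{sec:iter}

The interaction of bubbles lowers the energy, and this yields a one-sided inequality of \L ojasiewicz type. The same principle underlies Brendle's proof of the convergence of the Yamabe flow \cite{Br}. The summation in Step 3 is standard; see, e.g., \cite{AB}. In this section constants may depend on $f_0$.

\medskip\noindent
\textsc{Step 1.} Put
$$
A_k=\|If_k\|_{p+1},\qquad g_k=(If_k/A_k)^p,\qquad B_k=\|Ig_k\|_{q+1},\qquad\delta_k=\|f_{k+1}-f_k\|_\qb .
$$
Then $\|g_k\|_\pb=1$ and $f_{k+1}=(Ig_k/B_k)^q$. By H\"older's inequality,
$$
A_k=\int f_k\,Ig_k\leq B_k=\int f_{k+1}\,Ig_k\leq A_{k+1}.
$$
So $A_k$ increases to a finite limit $A_\infty$. Moreover, $\|f_k+f_{k+1}\|_\qb\geq1+A_k/B_k$. Since $1<\qb<2$, the modulus of convexity of $L^\qb$ is quadratic \cite{BCL}. Hence
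\begin{equation}\label{eq:diss}
\delta_k^2\lesssim B_k-A_k\leq A_{k+1}-A_k .
\end{equation}

Define $c_k>0$ by $c_k^{pq-1}\|\mathcal Tf_k\|_\qb=1$. As $\|\mathcal Tf_k\|_\qb=A_k^{pq}B_k^q$, the numbers $c_k$ have a positive limit. Set $v_k=c_kIf_k$ and $u_k=I(v_k^p)$. Then $u_k^q=c_kf_{k+1}$, and therefore
$$
\Gamma_0(u_k,v_k)\lesssim\delta_k\to0 .
$$
It suffices to prove $\sum_k\delta_k<\infty$. Indeed, $(u_k,v_k)$ then converges to a non-negative, non-zero solution, which is a bubble. If some $\delta_k$ vanishes, the sequence is eventually constant. So we assume that all $\delta_k$ are positive.

\medskip\noindent
\textsc{Step 2.} Let $\theta=(1+\kappa)q/(q+1)\in(1,2)$. We claim that
\begin{equation}\label{eq:loj}
A_\infty-A_{k+1}\lesssim\delta_k^\theta .
\end{equation}
It is enough to show that every subsequence has a further subsequence along which \eqref{eq:loj} holds. We may therefore apply Section \ref{sec:main}, with its notation, to $(u,v)=(u_k,v_k)$. Let
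$$
J(f)=\frac1\qb\int|f|^\qb-\frac1{p+1}\int|If|^{p+1},\qquad j_0=\frac1\qb-\frac1{p+1}>0 .
$$
By \eqref{eq:elem} and Lemma \ref{lem:pair}, for large $k$,
$$
J(F)\leq j_0\nu E+CS-\frac Q{p+1}\leq j_0\nu E .
$$
Both integrals in $J$ are convex in $f$. Using this, \eqref{eq:apriori} and \eqref{eq:tfinal}, we get
$$
J(u^q)-J(F)\leq\int u\,\eta-\int W\eta=\int\rho\,\eta\lesssim t^{1+\kappa}\lesssim\delta_k^\theta .
$$
The numbers $X=\int u^{q+1}=\int v^pI(u^q)$ and $Y=\int(I(u^q))^{p+1}$ differ by $O(\delta_k)$ and tend to $\nu E$. Since $A_{k+1}=Y^{1/(p+1)}X^{-1/\qb}$, we have $A_\infty=(\nu E)^{-j_0}$. Moreover $J(u^q)=j_0X+\frac{X-Y}{p+1}$. Expanding in $X-Y$, we find
$$
\log\frac{A_\infty}{A_{k+1}}=j_0\log\frac X{\nu E}+\frac1{p+1}\log\frac XY=j_0\log\frac{J(u^q)}{j_0\nu E}+O(\delta_k^2)\leq C\delta_k^\theta .
$$
This proves \eqref{eq:loj}.

\medskip\noindent
\textsc{Step 3.} Let $d_k=A_\infty-A_k>0$. By concavity, \eqref{eq:diss} and \eqref{eq:loj},
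$$
d_{k+1}^{1-1/\theta}-d_{k+2}^{1-1/\theta}\gtrsim\frac{d_{k+1}-d_{k+2}}{d_{k+1}^{1/\theta}}\gtrsim\frac{\delta_{k+1}^2}{\delta_k}\geq2\delta_{k+1}-\delta_k .
$$
Summing over $k$ gives $\sum_k\delta_k<\infty$. \qed

%%%%%%%%%%%%%%%%%%

\section{Riesz potentials of other orders}\label{sec:riesz}

The value $m=N-2$ was used only in the proof of Lemma \ref{lem:gs}. Everywhere else we needed just $0<m<N$. We have therefore also proved the following statement about the Euler--Lagrange system of the general Hardy--Littlewood--Sobolev inequality.

\begin{theorem}\label{thm:riesz}
Let $0<\alpha<N$, $m=N-\alpha$ and $I=(-\Delta)^{-\alpha/2}$, and let $0<p\leq q$ satisfy $\frac1{p+1}+\frac1{q+1}=\frac mN$. Suppose that $U=I(V^p)$, $V=I(U^q)$ has a solution with the properties listed in Lemma \ref{lem:gs}. Then Theorems \ref{thm:main} and \ref{thm:sharp}, Corollary \ref{cor:iter} and Proposition \ref{prop:main} hold with $(-\Delta)^{\alpha/2}$ in place of $-\Delta$, with $I(L^\pb)\times I(L^\qb)$ as the energy space, and with the same function $\zeta$. The constants may now depend on $\alpha$.
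\end{theorem}

The hypothesis holds for every $\alpha$ when $p=q$. Indeed, testing $u-v=-I(u^p-v^p)$ against $u^p-v^p$ shows that $u=v$, since $I$ is positive definite. By \cite{CLO}, $u$ is then a translate and dilate of a multiple of $(1+|x|^2)^{-m/2}$. In the same way, $\Psi=\Phi$ for every solution of \eqref{eq:lin}, and the kernel of the scalar linearized equation is computed in \cite{CFW}. This gives a multi-bubble counterpart of \cite{CLT}.

For $p\neq q$ and $2<\alpha<N$, uniqueness, decay estimates and radial non-degeneracy are obtained in \cite{Lu}. We do not verify the full hypothesis for $p\neq q$ and $\alpha\neq2$, so in that range Theorem \ref{thm:riesz} is conditional.

%%%%%%%%%%%%%%%%%%

\end{document}
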